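\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\def\e{\varepsilon}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\M{\mathcal M}
\def\Q{\mathcal Q}
\def\N{\mathcal N}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\LL{\mathscr L}
\def\B{\mathscr B}
\def\hh{\mathsf h}
\def\rr{\mathsf r}
\def\ee{\mathsf e}
\def\one{\mathbf 1}
\def\ke{\kappa_\e}
\def\d{\,\mathrm d}
\def\la{\langle}
\def\ra{\rangle}
\def\div{\operatorname{div}}
\def\Div{\operatorname{Div}}

\begin{document}

\title[Leray solutions from granular hard spheres]{Leray solutions as the fluid limit of nearly elastic granular hard spheres}
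\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the incompressible Navier--Stokes--Fourier system with granular forcing, in Leray's class of weak solutions, from the Boltzmann equation for nearly elastic hard spheres on the three-dimensional torus. The initial data need only have relative entropy $O(\e^2)$, where $\e$ is the Knudsen number. The size of the fluctuation, the cooling rate and the time interval are arbitrary. Collisions have a constant restitution coefficient wherever the density is below a threshold, which may be as large as $\e^{-1/5}$, and become elastic at higher densities. We construct global renormalized solutions of this equation and prove the limit for all of them. The set where the threshold acts has measure $O(\e^{49/20})$. There is no $H$-theorem. The entropy bound is instead proved together with a quantitative estimate on the set where the gas is far from equilibrium.
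\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The incompressible Navier--Stokes equations have been obtained from the Boltzmann equation in two settings. One is that of smooth solutions near equilibrium. The other uses only the bounds provided by entropy, and leads from the solutions of DiPerna and Lions to those of Leray. For gases whose collisions dissipate energy, only the first has been available. This paper develops the second.

\subsection{Kinetic and fluid descriptions of granular gases}
A granular gas loses kinetic energy at each collision. Left alone it cools \cite{Haff}, and in a large box its homogeneous state is unstable to vortices and clusters \cite{GZ}. Alonso, Lods and Tristani \cite{ALT,ALT2} found a regime in which its hydrodynamics can be justified. The restitution coefficient $\alpha$ and the Knudsen number $\e$ are related by $1-\alpha\simeq\lambda_0\e^2$, and the limit is a Navier--Stokes--Fourier system with linear forcing. Their theorem requires $\lambda_0$ to be small and the initial fluctuation to be small in a Sobolev space of high order. It therefore concerns slow, smooth flows which relax to rest. They point out that a theory for large data is blocked by the lack of an $H$-theorem.

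\emph{Our aim is to remove the smallness and regularity assumptions altogether.} The price is a change in the collision law at very high density, which we now describe.

\subsection{The kinetic model}
For $a\in(0,1]$, $v,v_*\in\R^3$ and $n\in\mathbb S^2$, set
$$w=(v-v_*)\cdot n,\qquad v'=v-\tfrac{1+a}2\,wn,\qquad v_*'=v_*+\tfrac{1+a}2\,wn .$$
We write $\phi'=\phi(v')$, $\phi_*=\phi(v_*)$, $\phi'_*=\phi(v'_*)$ and $\Delta_a\phi=\phi'+\phi'_*-\phi-\phi_*$. Mass and momentum are conserved, while $\Delta_a|v|^2=-\frac{1-a^2}2w^2$. The hard-sphere operator $\Q_a=\Q_a^+-\Q_a^-$ is defined by
$$\int\Q_a(f)\phi\d v=\int w_+ff_*(\phi'-\phi)\d v\d v_*\d n=\frac12\int w_+ff_*\,\Delta_a\phi\d v\d v_*\d n .$$
Fix a Lipschitz function $\chi_0:\R^+\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Given a threshold $\rho_c\ge2$, we consider
\begin{equation}\label{eq:Q}
\Q(f)=\chi\,\Q_\alpha(f)+(1-\chi)\,\Q_1(f),\qquad \chi=\chi_0(\rho/\rho_c),\qquad\rho=\int f\d v .
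\end{equation}
Thus $\Q$ is the usual granular operator wherever $\rho\le\rho_c$. Neither the collision frequency nor the velocities are truncated. The rule \eqref{eq:Q} is a density-based version of the contact-duration rule of Luding and McNamara \cite{LuM}, who switch off dissipation when collisions become too frequent in order to prevent inelastic collapse. In our results $\rho_c$ may tend to infinity like a power of $1/\e$, while the mean density is $1$.

\subsection{Diffusive scaling and self-similar variables}
Let $\T^3=\R^3/\mathbb Z^3$. In the Navier--Stokes scaling the equation is
\begin{equation}\label{eq:phys}
\e^2\partial_\tau F+\e\,v\cdot\nabla_xF=\Q(F),\qquad(x,v)\in\T^3\times\R^3 .
\end{equation}
As in \cite{MM,ALT} we factor out the cooling. Put
\begin{equation}\label{eq:ss}
\ke=\frac{2\sqrt\pi}3\,\frac{1-\alpha^2}{\e^2},\qquad V=1+\ke\tau=e^{\ke t},\qquad F(\tau,x,v)=V^3f(t,x,Vv),
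\end{equation}
with $t=\tau$ if $\ke=0$. Then
\begin{equation}\label{eq:BE}
\e^2\partial_tf+\e\,v\cdot\nabla_xf+\e^2\ke\nabla_v\cdot(vf)=\Q(f),\qquad f|_{t=0}=f_{\rm in}.
\end{equation}
With this choice of $\ke$, the drift and the collisions have opposite effects on the energy of $\M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. We ask three questions.
\begin{enumerate}
\item[\bf(Q1)] Does \eqref{eq:BE} have global solutions for all data of finite entropy?
\item[\bf(Q2)] Does an entropy bound of order $\e^2$ persist, uniformly in $\e$?
\item[\bf(Q3)] Do the fluctuations converge to Leray solutions of a fluid system?
\end{enumerate}
For the last two we work in the regime of \cite{ALT}, without any restriction on $\lambda_0$.

\begin{hyp}\label{hyp}
One has $\alpha\le1$ and $\alpha=1-\lambda_0\e^2+o(\e^2)$ for some $\lambda_0\in[0,\infty)$, so that $\ke\to\kappa:=\frac{4\sqrt\pi}3\lambda_0$. The threshold satisfies $2\le\rho_c\le\e^{-1/5}$.
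\end{hyp}

\subsection{Entropy and weak solutions}
Write $\la\phi\ra=\int\phi\,\M\d v$, $G=f/\M$ and $\mathrm d\mu=w_+\M\M_*\d v\d v_*\d n$. The relative entropy is
$$H=\int_{\T^3}\hh\d x,\qquad\hh=\la h(G)\ra,\qquad h(G)=G\log G-G+1 .$$
With the convex function $\Psi(X,Y)=X-Y-Y\log(X/Y)\ge0$, the dissipation is
$$D=\chi D_\alpha+(1-\chi)D_1,\qquad D_a=\frac12\int\Psi(G'G'_*,GG_*)\d\mu ,$$
where primes in $D_a$ refer to the coefficient $a$. Finally set
\begin{gather}
J_a(w)=a^{-2}\exp\big(-(a^{-2}-1)w^2/4\big),\qquad k=\e^{-2}(J_\alpha-1),\notag\\
S=\frac\chi2\int k\,GG_*\d\mu+\ke\big\la(|v|^2-3)G\big\ra.\label{eq:S}
\end{gather}
Smooth solutions satisfy $\frac{\mathrm d}{\mathrm dt}H+\e^{-2}\int D\d x=\int S\d x$, see Section \ref{sec:coll}. The source $S$ has no sign.

\begin{defi}\label{def}
A \emph{solution} of \eqref{eq:BE} on $[0,T]$ is a function $f\ge0$ with $H\in L^\infty(0,T)$ and $D\in L^1((0,T)\times\T^3)$ such that:
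\begin{enumerate}
\item along almost every characteristic, $\Q^\pm(f)$ are integrable and \eqref{eq:BE} holds in integrated form;
\item for almost every $t$,
\begin{equation}\label{eq:ent}
e^{-2\ke t}H(t)+\int_0^t e^{-2\ke s}\int_{\T^3}\Big(\frac D{\e^2}+2\ke\hh-S\Big)\d x\d s\le H(f_{\rm in}).
\end{equation}
\end{enumerate}
\end{defi}
By the chain rule along characteristics, these are renormalized solutions in the sense of \cite{DL}. For $\alpha=1$, \eqref{eq:ent} is the usual entropy inequality.

\subsection{Main results}
The first theorem answers (Q1).

\begin{theo}\label{th:cauchy}
Let $\e>0$, $\alpha\in(0,1]$ and $\rho_c\in[2,\infty)$. For every $f_{\rm in}\ge0$ with $H(f_{\rm in})<\infty$, equation \eqref{eq:BE} has a global solution.
\end{theo}

The second answers (Q2), and holds for every solution.

\begin{theo}\label{th:unif}
Under Assumption \ref{hyp}, let $C_{\rm in},T>0$. There are $K,\e_0>0$ such that, for $\e<\e_0$, every solution on $[0,T]$ with $H(f_{\rm in})\le C_{\rm in}\e^2$ satisfies
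\begin{equation}\label{eq:K}
\operatorname*{ess\,sup}_{[0,T]}H\le K\e^2,\qquad\int_0^T\!\!\int_{\T^3}D\d x\d t\le K\e^4,
\end{equation}
and
\begin{equation}\label{eq:meas}
\Big|\Big\{(t,x)\in[0,T]\times\T^3:\ \big\la(\sqrt G-1)^2\big\ra>\e^{1/30}\Big\}\Big|\le K\e^{49/20}.
\end{equation}
Outside this set $\rho\le2$, and so $\Q(f)=\Q_\alpha(f)$.
\end{theo}

The third answers (Q3). We denote by $\mathcal P$ the Leray projection.

\begin{theo}\label{th:hydro}
Under Assumption \ref{hyp}, let $f_\e$ be solutions on $[0,T]$ whose data satisfy $H(f^\e_{\rm in})\le C_{\rm in}\e^2$ and $\iint(f^\e_{\rm in}-\M)(1,|v|^2)\d v\d x=o(\e)$. Suppose that, in the sense of distributions,
$$\frac1\e\,\mathcal P\!\int vf^\e_{\rm in}\d v\to u_{\rm in},\qquad\frac1\e\int\Big(\frac{|v|^2}5-1\Big)(f^\e_{\rm in}-\M)\d v\to\theta_{\rm in}.$$
Then, along a subsequence,
$$\frac{f_\e-\M}\e\rightharpoonup\Big(u\cdot v+\theta\,\frac{|v|^2-5}2\Big)\M\quad\text{weakly in }L^1\big((1+|v|^2)\d v\d x\d t\big),$$
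where $u,\theta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ form a weak solution of
\begin{equation}\label{eq:NSF}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=\kappa\,u,\qquad\div u=0,\\[2pt]
\partial_t\theta+u\cdot\nabla\theta-\gamma\Delta\theta=\tfrac35\kappa\,\theta,
\end{cases}
\end{equation}
with data $(u_{\rm in},\theta_{\rm in})$. The coefficients $\nu,\gamma>0$ are given by \eqref{eq:nu}. For almost every $t$,
\begin{equation}\label{eq:leray}
e^{-2\kappa t}\!\int\Big(\frac{|u|^2}2+\frac{5\theta^2}4\Big)\d x+\int_0^t\!e^{-2\kappa s}\!\int\Big(\nu|\nabla u|^2+\frac{5\gamma}2|\nabla\theta|^2+\kappa\theta^2\Big)\d x\d s\le\liminf\frac{H(f^\e_{\rm in})}{\e^2},
\end{equation}
the lower limit being taken along the subsequence.
\end{theo}

When $\e^{-2}H(f^\e_{\rm in})\to\int(\frac12|u_{\rm in}|^2+\frac54\theta_{\rm in}^2)\d x$, inequality \eqref{eq:leray} is Leray's energy inequality for \eqref{eq:NSF}. Every divergence-free $u_{\rm in}\in L^2$ and every $\theta_{\rm in}\in L^2$ of mean zero can be reached in this way, by local Maxwellians with suitably mollified fields. System \eqref{eq:NSF} is the forced system of \cite{ALT}, with the constants computed in our normalization.

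\begin{nb}[The equation without threshold]
A solution of the usual granular equation whose density stays below $\e^{-1/5}$ on $[0,T]$ also solves \eqref{eq:BE} with $\rho_c=\e^{-1/5}$. Theorems \ref{th:unif} and \ref{th:hydro} therefore apply to such solutions, whatever the size of their fluctuation. We do \emph{not} prove existence or convergence for $\rho_c=\infty$ without a bound on the density. Simulations of granular hydrodynamics suggest that the density can then blow up \cite{KLM}. The exponent $1/5$ is not claimed to be optimal.
\end{nb}

\subsection{Earlier work in the elastic case}
Small smooth solutions were treated by Bardos and Ukai \cite{BU}. The program leading from the renormalized solutions of \cite{DL} to Leray solutions was laid out by Bardos, Golse and Levermore \cite{BGL}. It was completed by Golse and Saint-Raymond \cite{GSR1,GSR2}, and extended by Levermore and Masmoudi \cite{LeM}. For $\alpha=1$, Theorem \ref{th:hydro} is their result for hard spheres on the torus.

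We borrow several ideas from these works: the use of $\sqrt G$, the truncation of large values and large velocities, and the combination of relaxation in $v$ with dispersion in $x$. Acoustic waves are handled by the argument of Lions and Masmoudi \cite{LiM}. Our splitting around a local Maxwellian is a version for $\sqrt G$ of the one in \cite{LYY}.

\subsection{The obstacles for granular gases}
Global solutions of the inhomogeneous inelastic Boltzmann equation have been built near vacuum \cite{Al}, near a heated equilibrium \cite{Tr}, and near the cooling state \cite{ALT}. Esteban and Perthame \cite{EP} obtained renormalized solutions of inelastic Enskog models. Jabin and Rey \cite{JR} derived pressureless gas dynamics in one dimension. We know of no earlier derivation of Leray solutions for a granular gas. The elastic proofs fail at three points.
\begin{enumerate}
\item[I)] They start from \eqref{eq:K}, which is a consequence of the $H$-theorem. Here the source $S$ grows like $\rho^2$ and is not controlled by the entropy.
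\item[II)] Their non-concentration estimates are qualitative. To absorb densities of size $\e^{-1/5}$ we need to gain a power of $\e$.
\item[III)] They control the conservation defects by exchanging pre- and post-collisional velocities. An inelastic collision is not an involution.
\end{enumerate}

\subsection{Notations}
We write $\|\cdot\|$ for the norm of $L^2(\M\d v)$ and $\varpi=1+|v|$. The space $\N=\operatorname{Span}\{1,v_1,v_2,v_3,|v|^2\}$ carries a fixed norm $|\cdot|$. We set
$$y=\sqrt G,\qquad q_a=y'y'_*-yy_*,\qquad R=|\log\e| .$$
Since $h(G)\ge(y-1)^2$ and $\Psi(X,Y)\ge(\sqrt X-\sqrt Y)^2$,
$$\|y-1\|^2\le\hh,\qquad\int q_a^2\d\mu\le2D_a .$$
The notation $X\lessapprox Y$ means $X\le CR^CY$. Except in Section \ref{sec:cauchy}, Assumption \ref{hyp} is in force, $\e$ is small and $a\in\{\alpha,1\}$.

\subsection{Strategy of the proof}
Assume \eqref{eq:K} for some $K$. Where $y$ is close to $1$, it differs from the square root of a local Maxwellian by $O(\sqrt D+\e^2)$. Let $\B$ be the remaining set. Entropy alone does not give a bound better than $\e^2$ for its measure. However, a bounded function of $G$ changes little along free trajectories of length about $\e^{1/2}$, and most of the trajectories issued from $\B$ leave it. This gives \eqref{eq:meas}.

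The dense regions then contribute $\rho_c^2|\B|=o(\e^2)$ to the source $S$, and Gronwall's lemma returns \eqref{eq:K} with a constant independent of $K$. This settles I) and II). For III), we compare $G$ outside $\B$ with a truncated density for which the conservation laws are exact.

\subsection{Organization of the paper}
Section \ref{sec:coll} collects identities for the collision operator and Section \ref{sec:relax} studies relaxation at a fixed point $(t,x)$. Theorems \ref{th:unif}, \ref{th:cauchy} and \ref{th:hydro} are proved in Sections \ref{sec:non}, \ref{sec:cauchy} and \ref{sec:hydro}. Appendix \ref{app} states the classical results that we use.

\section{Preliminary results about the collision operator}\label{sec:coll}

\subsection{The change of variables}
\begin{lem}\label{lem:J}
For $\Phi\ge0$ one has $\int\Phi(v',v'_*,-n)\d\mu=\int J_a\Phi\d\mu$. Moreover $\int k\d\mu=0$ and
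\begin{equation}\label{eq:k}
k\le C\one_{w\le2},\qquad|k|\le C\min(1+w^2,\e^{-2}),\qquad k=\frac{3\ke}{2\sqrt\pi}\Big(1-\frac{w^2}4\Big)+O\big(\e^2(1+w^4)\big).
\end{equation}
\end{lem}
\begin{proof}
The map $(v,v_*,n)\mapsto(v',v'_*,-n)$ has Jacobian $a$ and sends $w$ to $aw$. Also $\M'\M'_*=\M\M_*e^{(1-a^2)w^2/4}$. This gives the first formula, and $\Phi=1$ gives $\int k\d\mu=0$. The bounds follow from $J_\alpha=(1+\vartheta)e^{-\vartheta w^2/4}$ with $\vartheta=\alpha^{-2}-1=O(\e^2)$.
\end{proof}

To obtain the entropy identity, multiply \eqref{eq:BE} by $\log G$. The drift gives the second term of \eqref{eq:S}. For the collisions, write as in \cite{GPV}
$$GG_*\log\frac{G'G'_*}{GG_*}=-\Psi(G'G'_*,GG_*)+G'G'_*-GG_*$$
and apply Lemma \ref{lem:J}. We also note that if $\M G$ is a Maxwellian of density $\rho$ and temperature $\Theta$, then
\begin{equation}\label{eq:gauss}
\int GG_*\d\mu=4\sqrt\pi\,\rho^2\Theta^{1/2},\qquad\int w^2GG_*\d\mu=16\sqrt\pi\,\rho^2\Theta^{3/2}.
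\end{equation}

\begin{lem}\label{lem:weak}
Let $\psi$ be bounded, compactly supported, and zero where $G>2$. Suppose that $D_a$ and $\la\varpi G\ra$ are finite. Then $\psi\Q^\pm_a(f)$ are integrable and
\begin{equation}\label{eq:weak}
\int\Q_a(f)\psi\d v=-\int(G'G'_*-GG_*)\psi'\d\mu+\int(J_a-1)GG_*\psi\d\mu .
\end{equation}
For every set $E$ of triples $(v,v_*,n)$,
\begin{equation}\label{eq:CS}
\int_E|G'G'_*-GG_*|\,|\psi'|\d\mu\le2\|\psi\|_\infty D_a+C\Big(D_a\int_EG'G'_*\,\psi'^2\d\mu\Big)^{1/2},
\end{equation}
and the last integral is at most $C\la\varpi\psi^2\ra\la\varpi G\ra$.
\end{lem}
\begin{proof}
Use $G'G'_*-GG_*=2q_ay'y'_*-q_a^2$ for \eqref{eq:CS}. The other claims follow from Lemma \ref{lem:J}, with $J_a\le C$ and $w\le\varpi\varpi_*$.
\end{proof}

\subsection{Moments controlled by the entropy}
For any real $b$ one has $bG\le h(G)+e^b-1$. Taking successively $b=\varpi/\delta$, $\;b=\frac14|v|^2$, $\;b=\frac\e8\varpi^2\min(\varpi,\e^{-1})$ and $b=\frac12|v|^2-3|v|$, we get for $\delta>0$ and $N\ge0$
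\begin{gather}
\la\varpi G\ra\le\delta\hh+C_\delta,\qquad\la|v|^2G\one_{|v|>N}\ra\le4\hh+Ce^{-N^2/5},\label{eq:Y1}\\
\big\la\varpi^2\min(\varpi,\e^{-1})\,G\big\ra\le C(1+\hh/\e),\label{eq:Y2}\\
2h(G)-|v|^2G\ge-6|v|G-2e^{|v|^2/2-3|v|}.\label{eq:Y3}
\end{gather}

\section{Relaxation in the weakly inelastic regime}\label{sec:relax}

In this section $y\ge0$ depends on $v$ only. We denote by $\E$ the expectation when $v,v_*$ are standard Gaussian vectors and $n$ is uniform, all independent. Then $\int q_a^2\d\mu=2\pi\E[|w|q_a^2]$. For fixed $n$, the law of $(v',v'_*)$ is at most $a^{-1}\M\otimes\M$. We put $\beta=(1+a)/2=1-O(\e^2)$.

\subsection{The linear estimate}
\begin{lem}\label{lem:coer}
There are $\delta,C>0$ such that $\|r\|^2\le C\,\E\big[(\Delta_ar)^2\one_{|w|>\delta}\big]$ for all $r\perp\N$.
\end{lem}
\begin{proof}
Fix $n$ and write $v=v_nn+v_\perp$. Let $\mathsf P^\perp_n$ and $\mathsf P^\parallel_n$ be the conditional expectations given $v_\perp$ and given $v_n$. A collision changes only the normal components.

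The pair $(v_n,v'_n)$ is Gaussian with covariance $\mathrm{Id}+O(\e^2)$. Its density with respect to the standard Gaussian is therefore $1+O(\e^2)$ in $L^2$, and
$$\E[rr'\,|\,n]=\|\mathsf P_n^\perp r\|^2+O(\e^2)\|r\|^2 .$$
Integrating out $v_\perp$ and $v_{*\perp}$, we also find
$$\E[rr'_*\,|\,n]=\E\big[\mathsf P^\parallel_nr(v_n)\,\mathsf P^\parallel_nr(v'_{*n})\,\big|\,n\big]\le a^{-1/2}\|\mathsf P_n^\parallel r\|^2 .$$
Since $\E[rr_*]=0$, the gap \eqref{eq:WU} gives $-\E[r\Delta_ar]\ge c\|r\|^2$. Now $\E[(\Delta_ar)^2]\le C\|r\|^2$ and $\E[r^2\one_{|w|\le\delta}]\le\delta\|r\|^2$. So the region $|w|\le\delta$ contributes at most $C\sqrt\delta\|r\|^2$ to this expectation. Choose $\delta$ small and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Distance to a local Maxwellian}
\begin{lem}\label{lem:relax}
There is $c_0>0$ such that every $y$ with $\|y-1\|\le c_0$ can be written
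$$y=e^{\ell/2}+r,\qquad\ell\in\N,\quad r\perp\N,\quad|\ell|\le C\|y-1\| ,$$
with $\ell$ depending continuously on $y$. Moreover
\begin{gather}
\E\big[(q_a-\Delta_ar)^2\big]^{1/2}\le C\|y-1\|\,(\e^2+\|r\|),\label{eq:qr}\\
\|r\|\le C\big(\sqrt{D_a}+\e^2\|y-1\|\big).\label{eq:r}
\end{gather}
\end{lem}
\begin{proof}
The inverse function theorem, applied to the projection of $e^{\ell/2}-1$ on $\N$, gives $\ell$. With $m=e^{\ell/2}-1$,
$$q_a-\Delta_ar=e^{(\ell+\ell_*)/2}\big(e^{\Delta_a\ell/2}-1\big)+(m'r'_*+r'm'_*+r'r'_*)-(mr_*+rm_*+rr_*).$$
Since $|\Delta_a\ell|\le C\e^2|\ell|w^2$ and $\|m\|+\|r\|\le C\|y-1\|$, we obtain \eqref{eq:qr}. Combine it with Lemma \ref{lem:coer} and $\E[q_a^2\one_{|w|>\delta}]\le CD_a/\delta$. For $c_0$ small the term $Cc_0\|r\|$ is absorbed, which gives \eqref{eq:r}.
\end{proof}

\subsection{Mass carried by a small set of velocities}
The transport equation will only give information on a bounded function of $G$ at bounded velocities. The next lemma shows that this is enough: a beam or a fast tail cannot coexist with a nearly Maxwellian bulk without dissipating.

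\begin{lem}\label{lem:beam}
There are $N_1\ge1$ and $c_1>0$ with the following property. Let $I=\int_{|v|\le N_1}\min(|y-1|,1)^2\d v$. If
$$I+\e^{-1}D_a+\la G\one_{|v|>1/\e}\ra\le c_1,$$
then $\|y-1\|^2\le C(I+D_a)$.
\end{lem}
\begin{proof}
Let $N\ge10$ be a large constant, $N_1=10N$, and $Z=\{|v|\le N_1:|y-1|>\frac1{10}\}$. Then $|Z|\le100c_1$.

\emph{Step 1: few collisions involve $Z$.} Fix $v$ and consider the measure
$$\pi_v=w\,\one_{0<w\le W}\one_{|v_*|\le1}\d v_*\d n,\qquad W=4N+1 .$$
Its images under $v'$ and under $v'_*$ have densities at most $C_N/|v-z|$ at the point $z$. For $v'$, use $z=v-\beta wn$ and $\mathrm dz=\beta^3w^2\d w\d n$. For $v'_*$ and $\beta<1$, note that at fixed $n$ we have $\mathrm dz=(1-\beta)\d v_*$ and $(v-z)\cdot n=(1-\beta)w$. The density is thus at most
$$\frac W{1-\beta}\,\big|\{n:0<(v-z)\cdot n\le(1-\beta)W\}\big|\le\frac{2\pi W^2}{|v-z|}.$$
The case $\beta=1$ follows by letting $\beta\to1$. By the Cauchy--Schwarz inequality, the events $v'\in Z$ and $v'_*\in Z$ have $\pi_v$-measure at most $C_N\sqrt{c_1}/\varpi(v)$. The same bound holds for $v_*\in Z$, since the admissible $n$ have measure at most $C_N/\varpi(v)$. On the support of $\pi_v$ we have $|v'_*|\le N_1$, and also $|v'|\le N_1$ if $|v|\le4N$.

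\emph{Step 2: $|v|\le4N$.} The mass of $\pi_v$ is bounded below. For $c_1$ small, on at least half of it $y_*,y',y'_*\in[\frac9{10},\frac{11}{10}]$, and then $y\le\frac32+2|q_a|$. Integrating,
\begin{equation}\label{eq:core}
\big\la(y-\tfrac32)_+^2\one_{|v|\le4N}\big\ra\le CD_a .
\end{equation}

\emph{Step 3: $|v|>4N$.} Keep the pairs with $|v_*|\le1$ and $N\le v\cdot n\le2N$. They have Lebesgue measure $cN/|v|$, and $w\ge1$ for all of them. For $c_1$ small, on at least half of them $y_*,y'_*\in[\frac9{10},\frac{11}{10}]$, and then $G\le4G'+4q_a^2$. For $\e$ small we have $|v'\cdot n|\le2$, hence
$$\tfrac12|v|\le|v'|\le|v|,\qquad\M(v)\le e^{2-N^2/2}\M(v').$$
Let $\omega=\min(1,1/(\e|v|))$, so that $\omega\le\omega'$ and $|v|\omega\le1/\e$. Multiply $G\le4G'+4q_a^2$ by $|v|\omega\M$ and integrate. In the term with $G'$, use $(v',v'_*)$ as variables. They satisfy $|v'_*|\le2N+2$, and $n$ lies in a band of measure at most $8\pi/|v'|$. We find
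$$X:=\la G\omega\one_{|v|>4N}\ra\le CN^2e^{-N^2/2}\la G\omega\ra+C\e^{-1}D_a .$$
By \eqref{eq:core}, $\la G\omega\ra\le X+5+CD_a$. So $X\le CN^2e^{-N^2/2}+Cc_1$ for $N$ large.

\emph{Step 4.} We have shown that
$$\|y-1\|^2\le C(I+D_a)+X+\la G\one_{|v|>1/\e}\ra+\la\one_{|v|>4N}\ra .$$
This is at most $c_0^2$ if we choose $N$ large and then $c_1$ small. Lemma \ref{lem:relax} now applies. As $\ell$ is small, $|\ell|$ is controlled by the norm of $\min(|e^{\ell/2}-1|,1)$ in $L^2(\{|v|\le1\})$. Hence $|\ell|\le C(\sqrt I+\|r\|)$, and \eqref{eq:r} concludes.
\end{proof}

At each point $\min(D_\alpha,D_1)\le D$. We may therefore use \eqref{eq:r} and Lemma \ref{lem:beam} with $D$ in place of $D_a$.

\section{Nonlinear analysis}\label{sec:non}

Until Section \ref{sec:close}, $f$ is a solution on $[0,T]$ which is \emph{assumed} to satisfy \eqref{eq:K}. Constants in integrated estimates may depend on $K$ and on an upper bound for $T$. Constants in pointwise estimates do not.

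Fix a smooth nondecreasing function $\Gamma$, with $\Gamma(G)=G-1$ on $[0,\frac32]$ and $\Gamma$ constant on $[2,\infty)$. Then $|\Gamma(G)|$ is comparable to $\min(|y-1|,1)$. Let $\mathcal T=\e\partial_t+v\cdot\nabla_x+\e\ke v\cdot\nabla_v$. For $\zeta\in C_c^\infty(\R^3)$, the chain rule along characteristics gives
\begin{equation}\label{eq:ren}
\mathcal T\big(\zeta\Gamma(G)\big)=\frac{\zeta\Gamma'(G)}{\e\M}\,\Q(f)+\e\ke\Big[(|v|^2-3)\,\zeta G\Gamma'(G)+\Gamma(G)\,v\cdot\nabla\zeta\Big].
\end{equation}
The right-hand side is integrable by Lemma \ref{lem:weak}. The flow of $\mathcal T$ is
$$\Phi_s(t,x,v)=(t+\e s,\ x+\bar s\,v,\ e^{\e\ke s}v),\qquad\bar s=\int_0^se^{\e\ke\sigma}\d\sigma .$$

\subsection{Estimating the variation along trajectories}
Fix $\zeta_1\in C_c^\infty$ equal to $1$ on $\{|v|\le N_1+1\}$, and set $\Lambda=\zeta_1\Gamma(G)$.

\begin{lem}\label{lem:flow}
For $0<s\le1$ with $\e s\le T$,
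$$\int_{\e s}^T\!\iint|\Lambda-\Lambda\circ\Phi_{-s}|^2\d v\d x\d t\le Cs\,\e^2 .$$
\end{lem}
\begin{proof}
Let $\delta_\sigma=\Lambda-\Lambda\circ\Phi_{-\sigma}$. Along the flow,
$$\delta_s^2=2\int_0^s(\delta_\sigma\,\mathcal T\Lambda)\circ\Phi_{\sigma-s}\d\sigma .$$
The Jacobian of $\Phi_{\sigma-s}$ is a constant close to $1$. It is thus enough to bound $\int_{\e\sigma}^T\int|\int\delta_\sigma\mathcal T\Lambda\d v|\d x\d t$ by $C\e^2$. The function $\delta_\sigma$ is bounded, and its $L^2$ norm is $O(\e)$ by \eqref{eq:K}. So the bracket in \eqref{eq:ren} contributes $O(\e^2)$.

For the collision term put $\psi=\delta_\sigma\zeta_1\Gamma'(G)/\M$. By \eqref{eq:k}, $w|k|\le C\varpi^3\varpi_*^2\min(\varpi_*,\e^{-1})$. Lemma \ref{lem:weak}, \eqref{eq:Y1}, \eqref{eq:Y2} and $|\psi|\le C$ then give
$$\Big|\int\Q(f)\psi\d v\Big|\le C\Big(D+\sqrt D\,\big(\|\psi\|+\sqrt\hh\big)+\e^2\|\psi\|+\e\hh\Big).$$
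The integral of the right-hand side is $O(\e^3)$.
\end{proof}

\subsection{Estimating the set far from equilibrium}
Let $\eta=\e^{1/60}$ and $\B=\{(t,x):\|y-1\|>\eta\}$. Its time sections satisfy $|\B_t|\le K\e^2\eta^{-2}$ for almost every $t$. Outside $\B$ we have $\rho\le2$ and $\chi=1$, and we define $\ell$ and $r$ by Lemma \ref{lem:relax}. On $\B$ we set $\ell=r=0$. Then
\begin{equation}\label{eq:lr}
|\ell|\le C\min(\eta,\sqrt\hh),\qquad\|r\|\le C(\sqrt D+\e^2).
\end{equation}

\begin{prop}\label{prop:B}
One has $|\B|\le C\e^{49/20}$.
\end{prop}
\begin{proof}
Let $s=\e^{1/2}/\eta$. The part of $\B$ with $t\le\e s$ has measure $O(\e^3)$. Call the remainder $\B'$. By Lemma \ref{lem:flow},
$$\int\one_{\B'}\Lambda^2\le Cs\e^2+C\int\Lambda^2\,(\one_{\B'}\circ\Phi_s),$$
all integrals being in $(t,x,v)$. We have $\Lambda^2\le C\zeta_1^2(|\ell|^2+\one_\B+r^2)$, where $|\ell|^2+\one_\B$ does not depend on $v$. For fixed $(t,x)$, the change of variable $v\mapsto x+\bar sv$ gives
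$$\int\zeta_1^2(v)\,\one_{\B'}(t+\e s,x+\bar sv)\d v\le Cs^{-3}\e^2\eta^{-2}.$$
Using \eqref{eq:lr} we deduce
$$\int\one_{\B'}\Lambda^2\le C\big(s\e^2+s^{-3}\e^4\eta^{-4}+\e^4\big)\le C\e^{5/2}\eta^{-1}.$$
By Lemma \ref{lem:beam}, at every point of $\B'$ at least one of the following holds:
$$\int\Lambda^2\d v\ge c\eta^2,\qquad D\ge c\,\e,\qquad\la G\one_{|v|>1/\e}\ra\ge c .$$
The first case has measure $O(\e^{5/2}\eta^{-3})=O(\e^{49/20})$ and the second $O(\e^3)$. The third forces $\hh\ge c\e^{-2}$ by \eqref{eq:Y1}, and has measure $O(\e^4)$.
\end{proof}

\subsection{Estimating the entropy source}
Call a function of $(t,x)$ \emph{negligible} if its $L^1$ norm is $o(\e^2)$, uniformly among solutions satisfying \eqref{eq:K}. Put $\rr=\|r\|^2+\e^4$, whose integral is $O(\e^4)$. By \eqref{eq:lr} and Proposition \ref{prop:B},
$$\rho_c^2\one_\B,\qquad|\ell|^3,\qquad|\ell|\,\|r\|,\qquad\e^2|\ell|,\qquad\rr$$
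are negligible, and they remain so when multiplied by powers of $R$. The bound $\rho_c\le\e^{-1/5}$ is used for the first of these. Let $\W=\R^3$ on $\B$ and $\W=\{|v|>R\}$ outside $\B$. By \eqref{eq:Y1} with $\delta$ arbitrarily small,
\begin{equation}\label{eq:W}
\la\varpi G\one_\W\ra\ \text{ is negligible}.
\end{equation}

Outside $\B$ define the set of typical velocities and the truncated density by
$$\V=\{|v|\le R,\ |r|\le\tfrac1{10}\},\qquad\widetilde G=\big(e^{\ell/2}+r\one_\V\big)^2 .$$
On $\B$ set $\widetilde G=1$. Since $\eta R^2\to0$, on $\V$ we have $\widetilde G=G\in[\frac34,\frac32]$. By Chebyshev's inequality and Gaussian decay, outside $\B$ and for each $j\ge0$,
\begin{equation}\label{eq:Vc}
\la G\one_{\V^c}\ra+\big\la\varpi^j(1+\widetilde G)\one_{\V^c}\big\ra\lessapprox\rr .
\end{equation}
Outside $\B$ we also have $\widetilde G-e^\ell-2r=2(e^{\ell/2}-1)r\one_\V+r^2\one_\V-2r\one_{\V^c}$. Hence $\la\varpi^j|\widetilde G-e^\ell-2r|\ra$ is negligible. So, for any kernel $\mathsf k$ with a polynomial bound independent of $\e$,
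\begin{equation}\label{eq:bil}
\int\mathsf k\,\widetilde G\widetilde G_*\d\mu=\int\mathsf k\,\big(e^{\ell+\ell_*}+2r+2r_*\big)\d\mu+\text{negligible}.
\end{equation}

Write $\ell=\varrho^\ell+u^\ell\cdot v+\theta^\ell(|v|^2-3)/2$, and define
\begin{gather*}
\Sigma(\ell)=|u^\ell|^2-3\varrho^\ell\theta^\ell-\tfrac32(\theta^\ell)^2,\qquad\ee=\frac\chi2\int k_-\,GG_*\one_{|v_*|>R}\d\mu\ge0,\\
\mathsf s_\e(v)=\int w_+k\,\M_*\d v_*\d n+\ke(|v|^2-3).
\end{gather*}
By \eqref{eq:k}, $\mathsf s_\e$ converges in $L^2(\M\d v)$ to a radial function $\mathsf s_0$.

\begin{lem}\label{lem:S}
Up to a negligible term,
$$S+\ee\le\ke\Sigma(\ell)+2\la\mathsf s_\e r\ra+\ke\la|v|^2G\one_\W\ra .$$
\end{lem}
\begin{proof}
We use $w_+k\le C$. On $\B$ this gives $S+\ee\le C\rho_c^2+\ke\la|v|^2G\ra$, as required.

Outside $\B$, the pairs $(v,v_*)\notin\V^2$ contribute at most $C\rho\la G\one_{\V^c}\ra-\ee$ to the first term of \eqref{eq:S}. By \eqref{eq:Vc}, $S+\ee-\ke\la|v|^2G\one_\W\ra$ is therefore bounded, up to a negligible term, by the expression \eqref{eq:S} evaluated at $\widetilde G$. By \eqref{eq:bil}, the latter is its value at $e^\ell$ plus $2\la\mathsf s_\e r\ra$, up to a negligible term.

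Let $\bar\rho,U,\Theta$ be the density, velocity and temperature of $\M e^\ell$. By \eqref{eq:k} and \eqref{eq:gauss}, the value at $e^\ell$ is
$$\ke\bar\rho\,|U|^2+3\ke\bar\rho\,(\Theta-1)\big(1-\bar\rho\sqrt\Theta\big)+O(\e^2|\ell|).$$
The error vanishes at $\ell=0$ because $\int k\d\mu=0$. The main term is $\ke\Sigma(\ell)+O(|\ell|^3)$.
\end{proof}

\subsection{Closing the estimates}\label{sec:close}
\begin{proof}[Proof of Theorem \ref{th:unif}]
We no longer assume \eqref{eq:K}. Since $\chi\rho\le2\rho_c$, we have $|S|+\ee\le C_\e(1+\hh)$. The function
$$Y(t)=H(f_{\rm in})+\sup_{t'\le t}\int_0^{t'}e^{-2\ke s}\int_{\T^3}\Big(S+\ee-\frac D{2\e^2}\Big)\d x\d s$$
is therefore continuous and nondecreasing. By \eqref{eq:ent}, for almost every $t$,
\begin{equation}\label{eq:YY}
e^{-2\ke t}H(t)+\int_0^te^{-2\ke s}\int_{\T^3}\Big(\frac D{2\e^2}+\ee\Big)\d x\d s\le Y(t).
\end{equation}
Suppose that $Y(T_*)\le K_1\e^2$ for some $T_*\le T$. Then \eqref{eq:K} holds on $[0,T_*]$ with a constant depending only on $K_1$ and $T$. Lemma \ref{lem:S}, \eqref{eq:lr} and \eqref{eq:Y1} give
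$$S+\ee-\frac D{2\e^2}\le C_0(\hh+\e^2)+\text{negligible},$$
where we used $C\sqrt D\le D/(2\e^2)+C^2\e^2/2$. The constant $C_0$ does not depend on $K_1$. For $\e$ small, depending on $K_1$, we obtain
$$Y(t)\le(C_{\rm in}+1)\e^2+C_0\int_0^t\big(Y(s)+\e^2\big)\d s,\qquad t\le T_* .$$
Hence $Y(T_*)\le(C_{\rm in}+2)e^{C_0T}\e^2$. Choose $K_1$ to be twice this constant. By continuity $Y\le K_1\e^2$ on all of $[0,T]$. Now \eqref{eq:YY} gives \eqref{eq:K}, and Proposition \ref{prop:B} gives \eqref{eq:meas} after increasing $K$.
\end{proof}

For later use, \eqref{eq:YY} also yields
\begin{equation}\label{eq:e}
\int_0^T\!\!\int_{\T^3}\ee\d x\d t\le C\e^2 .
\end{equation}

\section{Cauchy theory}\label{sec:cauchy}

We prove Theorem \ref{th:cauchy} by the method of DiPerna and Lions \cite{DL}, see also \cite[Chapter 5]{CIP}. Here $\e,\alpha,\rho_c$ are fixed and constants may depend on them.

\subsection{Approximation scheme}
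Let $\Q_m$ be the operator \eqref{eq:Q} with $w_+$ replaced by
$$\frac{w\,\one_{w\ge1/m}\one_{|v-v_*|\le m}}{1+\rho/m}.$$
It is globally Lipschitz on the positive cone of $L^1$, and its collision frequency $L_m$ is bounded. The change of variables used for $v'$ in Step 1 of Lemma \ref{lem:beam} gives $\|\Q_m^+(f)\|_\infty\le C_m\|f\|_\infty$. There is thus a global solution $f_m$ with datum $f^m_{\rm in}=\min(f_{\rm in},m)+\M/m$. Locally in time it has finite energy and satisfies $c_m\M\le f_m\le C_m$. Also $H(f^m_{\rm in})\to H(f_{\rm in})$.

These bounds justify the entropy identity. In it, $D$ is replaced by the truncated dissipation $D^m$, and $k$ by kernels $k_m/(1+\rho/m)$ with $|k_m|\le C$ and $k_m\to k$ almost everywhere. Since $\chi\rho\le2\rho_c$, the source is at most $C(1+\hh)$. Therefore $H(f_m)$ and $\iint D^m$ are bounded on every $[0,T]$, uniformly in $m$. Up to extraction, $f_m\rightharpoonup f$ weakly in $L^1$.

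\subsection{Convergence of the scheme}
For $b\ge e^2$ one has $Y\le bX+2\Psi(X,Y)/\log b$. With Lemma \ref{lem:J} this gives
$$\Q_m^+(f_m)\le Cb\,f_m\,(|\cdot|*_vf_m)+\frac{e_m}{\log b},\qquad e_m\text{ bounded in }L^1 .$$
Hence $\Q_m^\pm(f_m)/(1+f_m)$ are weakly compact in $L^1_{\rm loc}$. In the physical variables \eqref{eq:ss}, apply the averaging lemma of Appendix \ref{app} to $j\log(1+f_m/j)$ and let $j\to\infty$. It follows that the velocity averages of $f_m$ converge strongly. In particular, after extraction,
$$\rho_m\to\rho\ \text{ a.e.},\qquad L_m\to L=\pi\,|\cdot|*_vf\ \text{ in }L^1_{\rm loc},$$
and for each $\delta>0$
\begin{equation}\label{eq:prod}
\frac{f_mf_{m*}}{1+\delta\rho_m}\rightharpoonup\frac{ff_*}{1+\delta\rho}\quad\text{weakly in }L^1\big((1+|v-v_*|)\d v\d v_*\d x\d t\big).
\end{equation}

The factor $\chi_0(\rho_m/\rho_c)$ is bounded and converges almost everywhere, so \eqref{eq:prod} has three consequences. First, $\Q_m^+(f_m)/(1+\delta\rho_m)\rightharpoonup\Q^+(f)/(1+\delta\rho)$, by the weak form. Second, the integral of the first term of \eqref{eq:S} converges. Third, the dissipation is lower semicontinuous, because $\Psi$ is convex and homogeneous of degree one. Finally, $2H-\iint(|v|^2-3)f$ equals $2\iint f\log f$ plus an affine function of the mass, so it is lower semicontinuous as well. This proves \eqref{eq:ent}.

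It remains to pass to the limit in the equation. We use physical variables, with the same letters, and normalize the transport operator. Along a characteristic let $A_m=\int_0^\tau L_m$ and $\mathcal D_m[g](\tau)=\int_0^\tau e^{A_m(s)-A_m(\tau)}g(s)\d s$. Define $A$ and $\mathcal D$ likewise from $L$. After extraction $A_m\to A$ locally uniformly along almost every characteristic. From
$$f_m\ge f^m_{\rm in}e^{-A_m}+\mathcal D_m\big[\Q_m^+(f_m)/(1+\delta\rho_m)\big]$$
we get, letting $m\to\infty$ and then $\delta\to0$,
\begin{equation}\label{eq:super}
f\ge f_{\rm in}e^{-A}+\mathcal D[\Q^+(f)].
\end{equation}
So $\Q^+(f)$ is integrable along almost every characteristic. The same is true of $\Q^-(f)=Lf$. Indeed $\chi Lf\in L^1$, while $GG_*\le2G'G'_*+2q_1^2$ bounds $(1-\chi)Lf$ by $2\Q^+(f)$ plus an integrable function.

For the opposite inequality, write
$$\min(f_m,j)=\min(f^m_{\rm in},j)e^{-A_m}+\mathcal D_m\big[\Q_m^+(f_m)\one_{f_m\le j}+jL_m\one_{f_m>j}\big].$$
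The sequence $\Q_m^+(f_m)\one_{f_m\le j}$ is weakly compact in $L^1_{\rm loc}$. Dividing by $1+\delta\rho_m$ shows that its weak limits are at most $\Q^+(f)$. Let $g_j$ be the weak limit of $f_m\one_{f_m>j}$. Then $0\le g_j\le f$, and $g_j\downarrow0$ by the entropy bound. We obtain
$$f-g_j\le f_{\rm in}e^{-A}+\mathcal D[\Q^+(f)+Lg_j].$$
By dominated convergence along characteristics, \eqref{eq:super} is an equality. This is condition (1) of Definition \ref{def}, and Theorem \ref{th:cauchy} is proved.\qed

\section{Hydrodynamic limit}\label{sec:hydro}

We now work under the hypotheses of Theorem \ref{th:hydro}. By Theorem \ref{th:unif}, all of Section \ref{sec:non} applies. Unless stated otherwise, $o(\cdot)$ refers to the norm of $L^1((0,T)\times\T^3)$.

\subsection{Compactness and convergence}
Let $\zeta_R=\zeta(v/R)$, where $\zeta\in C_c^\infty(\{|v|<2\})$ equals $1$ on the unit ball. Define
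$$g_\e=\frac{\zeta_R\Gamma(G)}\e,\qquad z_\e=\frac{2r}{\e^2}.$$
Then $g_\e$ is bounded in $L^\infty_tL^2_xL^2(\M\d v)$, and $z_\e$ is bounded in $L^2_{t,x}L^2(\M\d v)$. The function $\e g_\e$ is bounded, and it equals $\widetilde G-1$ on $\V$. By Proposition \ref{prop:B}, \eqref{eq:Vc} and the expansion of $\widetilde G$, for every polynomial $\phi$
\begin{equation}\label{eq:exp}
\|g_\e-\ell/\e\|\to0\ \text{ in }L^2_{t,x},\qquad\e\la\phi g_\e\ra=\big\la\phi\,(\ell+\tfrac12\ell^2+2r)\big\ra+o(\e^2).
\end{equation}
The difference $G-1-\e g_\e$ vanishes where $G\le\frac32$ and $|v|\le R$. So \eqref{eq:Y1} gives
\begin{equation}\label{eq:Gg}
\big\la\varpi^2|G-1-\e g_\e|\big\ra\lessapprox\hh+\e^4,
\end{equation}
and this also holds for the initial datum. Set
$$\varrho_\e=\la g_\e\ra,\qquad u_\e=\la vg_\e\ra,\qquad\theta_\e=\big\la(\tfrac13|v|^2-1)g_\e\big\ra .$$
After extraction, $z_\e\rightharpoonup z$ and $g_\e\rightharpoonup g=\varrho+u\cdot v+\theta(|v|^2-3)/2$ weakly in $L^2$. By \eqref{eq:Gg}, $\e^{-1}(f_\e-\M)\rightharpoonup g\M$ in the sense of the theorem.

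\begin{lem}\label{lem:comp}
Let $\Pi_N$ be the projection on the Fourier modes $\xi\in\mathbb Z^3$ with $|\xi|\le N$. Then
$$\lim_{N\to\infty}\limsup_{\e\to0}\big\|(\mathrm{Id}-\Pi_N)(\varrho_\e,u_\e,\theta_\e)\big\|_{L^2_{t,x}}=0 .$$
\end{lem}
\begin{proof}
Let $\widehat\ell(t,\xi,v)$ be the Fourier coefficients of $\ell$, and fix $s\in(0,1]$. In Lemma \ref{lem:flow} we may replace $\Lambda$ by $\ell$ for $|v|\le1$, thanks to \eqref{eq:exp}. The dilation of $v$ produces a vanishing error because $\ell$ is a polynomial. Thus, for some $s'=s+O(\e)$,
$$\limsup_{\e\to0}\e^{-2}\int_{\e s}^T\sum_\xi\int_{|v|\le1}\big|\widehat\ell(t,\xi,v)-e^{-2\pi is'\xi\cdot v}\,\widehat\ell(t-\e s,\xi,v)\big|^2\d v\d t\le Cs .$$
The space $\N$ has finite dimension. By the Riemann--Lebesgue lemma there is $N_0$ such that, for $s|\xi|\ge N_0$, the inner integral is at least $c|\widehat\ell(t,\xi)|^2$. So the modes $|\xi|\ge N_0/s$ of $\ell/\e$ have squared norm at most $Cs$ in the limit. Use \eqref{eq:exp} again.
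\end{proof}

\subsection{The moment equations}
The next lemma replaces the symmetrization used in the elastic theory. From now on primes refer to the coefficient $\alpha$, except where $a$ is specified.

\begin{lem}\label{lem:cons}
Let $\phi$ be a polynomial or belong to $C_c^\infty(\R^3)$, and let $\psi=\phi\,\zeta_R\Gamma'(G)$. Then
$$\int\Q(f)\psi\d v=\frac12\int\widetilde G\widetilde G_*\,\Delta_\alpha\phi\d\mu+o(\e^3).$$
\end{lem}
\begin{proof}
\emph{On $\B$.} The integral on the right equals $\e^2\int k\phi\d\mu$, which contributes $O(\e^2|\B|)$. For the left side we apply Lemma \ref{lem:weak} to $a=\alpha$ and $a=1$. Since $\|\psi\|_\infty\lessapprox1$ and $\la\varpi\psi^2\ra\le C$, it is bounded by
$$CR^C\big(D+\e^2\rho_c+\e^2\ee\big)+C\sqrt D\,\la\varpi G\ra^{1/2}.$$
The integral over $\B$ is $o(\e^3)$, by \eqref{eq:K}, \eqref{eq:e}, Proposition \ref{prop:B} and \eqref{eq:W}.

\emph{Outside $\B$.} Here $\Q=\Q_\alpha$. Formula \eqref{eq:weak} holds for $(G,\psi)$, and by Lemma \ref{lem:J} it also holds for $(\widetilde G,\phi)$. We compare the two. Recall that $(G,\psi)=(\widetilde G,\phi)$ on $\V$.

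The second integrands agree on $\V^2$. By \eqref{eq:k} and \eqref{eq:Vc}, the second integrals differ by $\lessapprox\e^2(\rr+\ee)$.

The first integrands agree outside the set $E$ where one of $v,v_*,v',v'_*$ is not in $\V$. By Lemma \ref{lem:J} and \eqref{eq:Vc}, $\mu(E)\lessapprox\rr$. Where $|v|^2+|v_*|^2\le R^2$ we have $\widetilde G\le2$ at all four velocities, and the complementary region has a super-polynomially small Gaussian weight. So the contribution of $E$ for $\widetilde G$ is $\lessapprox\rr$. For $G$ we use \eqref{eq:CS}. Distinguishing whether or not $v'_*\in\V$,
$$\int_EG'G'_*\psi'^2\d\mu\lessapprox\mu(E)+\la\varpi G\one_{\V^c}\ra\lessapprox\rr+\sqrt{\rr\,(\hh+\rr)},$$
by \eqref{eq:Vc} and \eqref{eq:Y1}. The integral of this in $(t,x)$ is $\lessapprox\e^3$. The total difference thus has $L^1$ norm $\lessapprox\e^{7/2}$.
\end{proof}

Multiply \eqref{eq:ren}, with $\zeta=\zeta_R$, by $\e^{-2}\phi\M$ and integrate in $v$. In the drift term, integrate by parts and use that $G\Gamma'(G)-\Gamma(G)$ is bounded and equals $1$ on $\V$. With $\la(|v|^2-3)\phi\ra=\la v\cdot\nabla\phi\ra$ and Lemma \ref{lem:cons} we get
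\begin{equation}\label{eq:mom}
\partial_t\la\phi g_\e\ra+\frac1\e\div\la v\phi g_\e\ra=\frac\ke\e\big\la(1+\e g_\e)\,v\cdot\nabla\phi\big\ra+\frac1{2\e^3}\int\widetilde G\widetilde G_*\Delta_\alpha\phi\d\mu+o(1).
\end{equation}
This holds in the sense of distributions on $[0,T)\times\T^3$, initial datum included.

\subsection{The equations of motion and temperature}
Let $\bm A=v\otimes v-\frac13|v|^2\mathrm{Id}$ and $\bm b=\frac12(|v|^2-5)v$. By \eqref{eq:exp} and Gaussian integration,
\begin{align*}
\bm F_\e&:=\e^{-1}\la\bm Ag_\e\ra=u_\e\otimes u_\e-\tfrac13|u_\e|^2\mathrm{Id}+\la\bm Az_\e\ra+o(1),\\
\bm G_\e&:=\e^{-1}\la\bm bg_\e\ra=\tfrac52\theta_\e u_\e+\la\bm bz_\e\ra+o(1).
\end{align*}
For $\phi=\frac12|v|^2$, by \eqref{eq:bil} and \eqref{eq:gauss}, the collision term in \eqref{eq:mom} equals
$$-3\ke\big(\e^{-1}+2\varrho_\e+\tfrac32\theta_\e\big)+o(1).$$
Its singular part cancels that of the drift. With $P_\e=\varrho_\e+\theta_\e$, the choices $\phi=1,\,v,\,\frac12|v|^2$ give
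\begin{equation}\label{eq:laws}
\begin{aligned}
\partial_t\varrho_\e+\e^{-1}\div u_\e&=o(1),\\
\partial_tu_\e+\e^{-1}\nabla P_\e+\Div\bm F_\e&=\ke u_\e+o(1),\\
\tfrac32\partial_tP_\e+\tfrac52\e^{-1}\div u_\e+\div\bm G_\e&=-3\ke(\varrho_\e+\tfrac12\theta_\e)+o(1).
\end{aligned}
\end{equation}
Hence $\div u=0$ and $\nabla(\varrho+\theta)=0$. Averaging in $x$, the mean of $\varrho$ is constant and the mean $\bar P$ of $\varrho+\theta$ obeys $\bar P'=-\kappa\bar P-\kappa\int\varrho\d x$. Both means vanish initially, by hypothesis and \eqref{eq:Gg}. Therefore $\varrho+\theta=0$.

Next we identify $z$. Take $\phi\in C_c^\infty$ in \eqref{eq:mom} and multiply by $\e$. Since $\Delta_\alpha\phi-\Delta_1\phi=O(\e^2|w|)$, we have
$$\frac1{2\e^2}\int\widetilde G\widetilde G_*(\Delta_\alpha\phi-\Delta_1\phi)\d\mu=\int k\phi\d\mu+o(1).$$
Elastic collisions leave $e^{\ell+\ell_*}$ invariant, so \eqref{eq:bil} gives
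$$\frac1{2\e^2}\int\widetilde G\widetilde G_*\Delta_1\phi\d\mu=-\la z_\e\LL\phi\ra+o(1),$$
where $\LL$ is the linearized elastic operator of Appendix \ref{app}. In the limit,
\begin{equation}\label{eq:z}
\la z\,\LL\phi\ra=\big\la(\mathsf s_0-v\cdot\nabla_xg)\,\phi\big\ra,\qquad v\cdot\nabla_xg=\bm A:\nabla u+\bm b\cdot\nabla\theta .
\end{equation}
As $C_c^\infty$ is a core, this extends to all $\phi$ in the domain of $\LL$. Choose $\phi=\LL^{-1}\bm A$ and $\phi=\LL^{-1}\bm b$, which are orthogonal to the radial function $\mathsf s_0$. We find
\begin{equation}\label{eq:flux}
\la\bm Az\ra=-\nu\,(\nabla u+\nabla u^{\mathsf T}),\qquad\la\bm bz\ra=-\tfrac52\gamma\,\nabla\theta .
\end{equation}
In particular $u,\theta\in L^2(0,T;H^1)$. By self-adjointness, \eqref{eq:z} then reads $\LL z=\mathsf s_0-v\cdot\nabla_xg$.

\subsection{The convection terms}
Write $u_\e=\mathcal Pu_\e+\nabla U_\e$ and $\theta_\e=\sigma_\e+\frac25P_\e$. Then $\sigma_\e=\la(\frac15|v|^2-1)g_\e\ra$, and by \eqref{eq:laws}
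\begin{equation}\label{eq:slow}
\begin{aligned}
\partial_t\mathcal Pu_\e+\mathcal P\Div\bm F_\e&=\ke\mathcal Pu_\e+\mathcal P\,o(1),\\
\tfrac52\partial_t\sigma_\e+\div\bm G_\e&=-3\ke(\varrho_\e+\tfrac12\theta_\e)+o(1).
\end{aligned}
\end{equation}
Each Fourier coefficient of $\mathcal Pu_\e$ and $\sigma_\e$ is bounded in $L^\infty\cap BV(0,T)$. With Lemma \ref{lem:comp}, this shows that $\mathcal Pu_\e\to u$ and $\sigma_\e\to\theta$ strongly in $L^2_{t,x}$. The acoustic parts $\nabla U_\e$ and $P_\e$ converge weakly to $0$.

Only the products of two acoustic terms remain, and we treat them as in \cite{LiM}. By Lemma \ref{lem:comp} we may replace $U_\e,P_\e$ by $U=\Pi_NU_\e$ and $P=\Pi_NP_\e$ with $N$ fixed. These are bounded, uniformly in $t$, with all their $x$-derivatives. They satisfy
$$\e\partial_t\nabla U+\nabla P=o(1),\qquad\e\partial_tP+\tfrac53\Delta U=o(1).$$
Consequently
\begin{align*}
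\Div(\nabla U\otimes\nabla U)&=\nabla\big(\tfrac12|\nabla U|^2-\tfrac3{10}P^2\big)-\tfrac35\e\,\partial_t(P\nabla U)+o(1),\\
\div(P\nabla U)&=-\tfrac\e2\,\partial_t\big(|\nabla U|^2+\tfrac35P^2\big)+o(1).
\end{align*}
Both vanish in the limit, the first modulo gradients. Test \eqref{eq:slow} against smooth functions on $[0,T)\times\T^3$ and use \eqref{eq:flux} and $\varrho=-\theta$. We obtain \eqref{eq:NSF}. Its initial data are $(u_{\rm in},\theta_{\rm in})$, by \eqref{eq:Gg}.

\subsection{The energy inequality}
We pass to the limit in \eqref{eq:ent} divided by $\e^2$. The lower bounds below hold after integration against any continuous nonnegative function of time.

\emph{The entropy and the source.} Outside $\B$, a Taylor expansion gives $\la h(G)\one_\V\ra=\frac12\la\ell^2\ra$ up to a negligible term. Thus, again up to a negligible term,
$$\hh\ge\tfrac12\la\ell^2\ra+\la h(G)\one_\W\ra .$$
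Since $\la g^2\ra=|u|^2+\frac52\theta^2$, this gives the first term of \eqref{eq:leray}. By \eqref{eq:Y3} and \eqref{eq:W}, the negative part of $\la(2h(G)-|v|^2G)\one_\W\ra$ is negligible. Here we used that $\int_{|v|>R}e^{-3|v|}\d v\lessapprox\e^3$. Lemma \ref{lem:S} now yields, up to a negligible term,
\begin{align*}
2\ke\hh-S&\ge\ke\big(\la\ell^2\ra-\Sigma(\ell)\big)-2\la\mathsf s_\e r\ra\\
&=\ke\big((\varrho^\ell)^2+3\varrho^\ell\theta^\ell+3(\theta^\ell)^2\big)-\e^2\la\mathsf s_\e z_\e\ra .
\end{align*}
This quadratic form is positive definite, hence weakly lower semicontinuous. Since $\varrho=-\theta$, the lower limit of $\e^{-2}(2\ke\hh-S)$ is at least $\kappa\theta^2-\la\mathsf s_0z\ra$.

\emph{The dissipation.} Let $\mathcal C$ be the set where $(t,x)\notin\B$, $\;v,v_*\in\V$ and $|q_\alpha|\le\e$. On it $\frac12\Psi(G'G'_*,GG_*)\ge(1-C\e)q_\alpha^2$. For the measure $\mathrm dt\d x\otimes\E$, its complement has measure tending to $0$. By \eqref{eq:qr}, $\e^{-2}(q_\alpha\one_{\B^c}-\Delta_\alpha r)\to0$ in $L^2$ for this measure. Also $\e^{-2}\Delta_\alpha r\rightharpoonup\frac12\Delta_1z$: this sequence is bounded in $L^2$, and one identifies the limit by changing variables against continuous compactly supported test functions. So $\e^{-2}q_\alpha\one_{\mathcal C}\rightharpoonup\frac12\Delta_1z$, and the lower limit of $\e^{-4}D$ is at least
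$$\frac14\int(\Delta_1z)^2\d\mu=\la z\LL z\ra .$$

Finally, by \eqref{eq:z} and \eqref{eq:flux},
$$\int_{\T^3}\big\la z(\LL z-\mathsf s_0)\big\ra\d x=-\int_{\T^3}\la z\,v\cdot\nabla_xg\ra\d x=\int_{\T^3}\big(\nu|\nabla u|^2+\tfrac52\gamma|\nabla\theta|^2\big)\d x .$$
Adding these bounds gives \eqref{eq:leray}. The proof of Theorem \ref{th:hydro} is complete.\qed

\subsection{Return to the physical variables}
By \eqref{eq:ss}, \eqref{eq:K} and \eqref{eq:Gg}, the solutions of \eqref{eq:phys} obey a local form of Haff's law. For almost every $\tau$ in any bounded interval,
$$\int_{\T^3}\Big|(1+\ke\tau)^2\int|v|^2F_\e(\tau,x,v)\d v-3\Big|\d x\le C\e .$$
The physical velocity $\mathsf u=(1+\kappa\tau)^{-1}u$ solves the unforced Navier--Stokes equations with a viscosity which decreases as the gas cools:
$$\partial_\tau\mathsf u+\mathsf u\cdot\nabla\mathsf u+\nabla\mathsf p=\frac\nu{1+\kappa\tau}\,\Delta\mathsf u,\qquad\div\mathsf u=0 .$$
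System \eqref{eq:NSF} has the shear solutions $u=e^{(\kappa-4\pi^2\nu)t}\sin(2\pi x_2)\,e_1$. They grow when $\kappa>4\pi^2\nu$, which is the shear instability of \cite{GZ}. This is why the constant $K$ in Theorem \ref{th:unif} is allowed to depend on $T$.

\appendix
\section{Classical tools}\label{app}

\subsection*{The gap for a constant kernel}
Let $\mathsf P_n^\perp$ and $\mathsf P_n^\parallel$ be as in Lemma \ref{lem:coer}. The average over $n$ of $\mathsf P_n^\perp+\mathsf P_n^\parallel$ is the gain part of the linearized operator for Maxwellian molecules. Its eigenvalues \cite{WU} are
$$\int_0^1\Big[s^{2j+l}\,\mathsf L_l(s)+(1-s^2)^{j+l/2}\,\mathsf L_l\big(\sqrt{1-s^2}\big)\Big]\d s,\qquad j,l\ge0,$$
where $\mathsf L_l$ are the Legendre polynomials. They are at most $1-c$, for some $c>0$, except for the three pairs $(j,l)=(0,0),(0,1),(1,0)$ which correspond to $\N$. Hence
\begin{equation}\label{eq:WU}
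\E\big[\|\mathsf P_n^\perp r\|^2+\|\mathsf P_n^\parallel r\|^2\big]\le(1-c)\|r\|^2,\qquad r\perp\N .
\end{equation}

\subsection*{The linearized hard-sphere operator}
The operator $\LL\phi=-\int w_+\M_*\Delta_1\phi\d v_*\d n$ on $L^2(\M\d v)$ is the multiplication by a function comparable to $\varpi$, plus a compact operator \cite[Chapter 7]{CIP}. It is self-adjoint on $L^2(\varpi^2\M\d v)$, and $C_c^\infty$ is a core. It commutes with rotations, has kernel $\N$ and a spectral gap, and satisfies $\la\phi\LL\phi\ra=\frac14\int(\Delta_1\phi)^2\d\mu$. With
\begin{equation}\label{eq:nu}
\nu=\tfrac1{10}\big\la\bm A:\LL^{-1}\bm A\big\ra,\qquad\gamma=\tfrac2{15}\big\la\bm b\cdot\LL^{-1}\bm b\big\ra,
\end{equation}
one has \cite{BGL}
$$\la\bm A_{ij}\LL^{-1}\bm A_{kl}\ra=\nu\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad\la\bm b_i\LL^{-1}\bm b_j\ra=\tfrac52\gamma\,\delta_{ij}.$$

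\subsection*{Velocity averaging}
The following is proved in \cite{DL}, see also \cite[Chapter 5]{CIP}. Let $(g_m)$ be weakly relatively compact in $L^1((0,T)\times\T^3\times\R^3)$, with $(\partial_\tau+v\cdot\nabla_x)g_m$ weakly relatively compact in $L^1_{\rm loc}$. Let $(\psi_m)$ be bounded in $L^\infty$ and converge almost everywhere. Then $\int g_m\psi_m\d v$ is strongly relatively compact in $L^1((0,T)\times\T^3)$.

\end{document}
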